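\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newcommand{\Inter}{\operatorname{Int}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of isospectrality for domains\\ with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levitin, Parnovski and Polterovich showed that doubling a planar block across either of two lines gives a pair of isospectral mixed Dirichlet--Neumann problems. We prove their theorem by writing the Rayleigh quotient of one of the two domains in a form which is symmetric in the two lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

Kac asked in 1966 whether a planar domain is determined by its Dirichlet eigenvalues \cite{K}. Gordon, Webb and Wolpert \cite{GWW} showed that it is not, building on work of Sunada \cite{Sun}. Their drums consist of seven tiles each. When both Dirichlet and Neumann conditions are allowed, two tiles suffice, and the tile can have any shape. This is the main theorem of Levitin, Parnovski and Polterovich \cite[Theorem 3.1]{LPP}, which grew out of the examples in \cite{JLNP}.

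Several proofs are known. There are two in \cite{LPP}: one transplants eigenfunctions in the manner of \cite{Bus,Ber}, and the other uses an eight-sheeted covering. A proof by Dirichlet-to-Neumann maps is sketched in \cite{JLNP} for a half-disk. The result also fits into the representation-theoretic framework of \cite{BPB,PB} and the graph-theoretic one of \cite{Her}. Transplantation is the shortest of these arguments. It requires a suitable matrix, a check of the boundary and matching conditions for the transplanted function and its normal derivative, and an inverse. Working with quadratic forms, as B\'erard \cite{Ber,Ber2} and Arendt, ter Elst and Kennedy \cite{AEK} do for other drums, removes the normal derivatives. One must then still produce the matrix and check that it takes one form domain onto the other.

We borrow the use of quadratic forms, but dispense with the matrix and its verification. We examine only one of the two domains, and take as unknowns the two functions which are required to vanish on the two lines. These unknowns are independent of each other, and the Rayleigh quotient is symmetric in them. That is the whole proof. As far as we know, it has not appeared before.

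Let $\Omega\subset\R^2$ be a bounded open set whose piecewise smooth boundary is split into a Dirichlet part $\partial_D\Omega$ and a Neumann part $\partial_N\Omega$, each made of finitely many arcs. All functions are real, and boundary values are traces on the smooth open arcs. The \emph{admissible} functions form the space
\[
V(\Omega)=\{u\in H^1(\Omega):\ u=0\text{ on }\partial_D\Omega\}.
\]
The mixed Laplacian is the self-adjoint operator in $L^2(\Omega)$ associated with the form $\int|\nabla u|^2$ on $V(\Omega)$. We write $\sigma_{DN}(\Omega)$ for its spectrum, with multiplicities. Two textbook facts will be used.

\begin{itemize}
\item[(A)] \emph{The spectrum depends only on the vector space $V(\Omega)$ and the two quadratic forms $\int u^2$ and $\int|\nabla u|^2$ on it.} Indeed, $L^2(\Omega)$ is the completion of $V(\Omega)$ in the first form, and the second form defines the operator. So these data determine the operator up to unitary equivalence. For a discrete spectrum, (A) is also evident from the min-max formula.

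\item[(B)] \emph{A function which is $H^1$ on each side of a straight cut is $H^1$ across the cut if and only if its two traces on the cut agree.} Indeed, integration by parts on two half-disks shows that its distributional gradient is its piecewise gradient plus a measure on the cut, whose density is the jump times the unit normal.
\end{itemize}

\section{Basic example}\label{sec:basex}

The following computation shows what to expect; it is not needed for the proof. Reflect the triangle $K=\{0<y<x<1\}$ in the line $y=x$ to get the unit square $\Omega_1$, and in the line $x=1$ to get the triangle $\Omega_2$ with vertices $(0,0)$, $(2,0)$, $(1,1)$. Impose the Neumann condition on the side $x=1$ of $\Omega_1$ and on the side $x+y=2$ of $\Omega_2$, and the Dirichlet condition elsewhere. This is the first pair in \cite{LPP}. The ground states, both with eigenvalue $5\pi^2/4$, are
\[
u_1=\sin\tfrac{\pi x}{2}\,\sin\pi y,\qquad
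u_2=\tfrac1{\sqrt2}\left(\sin\tfrac{\pi x}{2}\,\sin\pi y-\sin\pi x\,\sin\tfrac{\pi y}{2}\right).
\]
On $K$, put $f=\sqrt2\,u_2$ and $g=\sqrt2\,\sin\pi x\,\sin\frac{\pi y}{2}$. Then $f$ vanishes on the first mirror, $g$ vanishes on the second, and for $(x,y)\in K$
\begin{align*}
u_1(x,y)&=f+g/\sqrt2, & u_1(y,x)&=g/\sqrt2,\\
u_2(2-x,y)&=g+f/\sqrt2, & u_2(x,y)&=f/\sqrt2.
\end{align*}
Thus the two ground states are assembled from $f$ and $g$ by the same rule, with the roles exchanged. We shall see that this rule describes all admissible functions, for any block.

\section{Main construction}\label{sec:main}

We recall the construction of \cite{LPP}. Let $a$ and $b$ be two lines, and let $T_a$, $T_b$ be the reflections in them. The block $K$ is a bounded open set, possibly disconnected, contained in a sector or strip bounded by $a$ and $b$. Put $\partial_aK=\partial K\cap a$ and $\partial_bK=\partial K\cap b$, and split the rest of $\partial K$ into two parts $\partial_{0,D}K$ and $\partial_{0,N}K$. Let
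\[
\Omega_1=\Inter\overline{K\cup T_aK},\qquad \Omega_2=\Inter\overline{K\cup T_bK}.
\]
In both domains, the two copies of $\partial_{0,D}K$ carry the Dirichlet condition and the two copies of $\partial_{0,N}K$ carry the Neumann condition. The remaining conditions are
\[
\begin{array}{lll}
\Omega_1: & \text{Neumann on }\partial_bK, & \text{Dirichlet on }T_a(\partial_bK);\\[2pt]
\Omega_2: & \text{Neumann on }T_b(\partial_aK), & \text{Dirichlet on }\partial_aK.
\end{array}
\]

The sets $\Omega_j$ depend only on $\overline K$, so we take $K=\Inter\overline K$. As in \cite{LPP}, boundaries are piecewise smooth: apart from finitely many points, each of the four parts of $\partial K$ consists of finitely many smooth open arcs. (This assumption is removed after the proof.) Then $\Omega_1$ consists of $K$, $T_aK$ and the cut $\Omega_1\cap a$, which equals $\partial_aK$ up to finitely many points.

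\begin{thm}[\cite{LPP}]\label{thm:main}
Whatever the lines $a$, $b$, the block $K$ and the parts $\partial_{0,D}K$, $\partial_{0,N}K$, the mixed Laplacians on $\Omega_1$ and $\Omega_2$ are unitarily equivalent. In particular, $\sigma_{DN}(\Omega_1)=\sigma_{DN}(\Omega_2)$, including multiplicities.
\end{thm}

\begin{proof}
Write $\Omega(a,b)$ for $\Omega_1$ with its boundary conditions. Since $\Omega_2$ is the mirror image of $\Omega(b,a)$ under $T_b$, it suffices to describe the problem on $\Omega(a,b)$ symmetrically in $a$ and $b$. For $\ell=a,b$ let
\[
X_\ell=\{h\in H^1(K):\ h=0\text{ on }\partial_{0,D}K\cup\partial_\ell K\}.
\]
A function $u$ on $\Omega_1$ is the same thing as a pair of functions $v=u$, $w=u\circ T_a$ on $K$. By (B), $u$ is admissible if and only if
\begin{equation}\label{eq:adm}
v,w\in H^1(K),\quad v=w=0\text{ on }\partial_{0,D}K,\quad v=w\text{ on }\partial_aK,\quad w=0\text{ on }\partial_bK.
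\end{equation}
This says exactly that
\[
f:=v-w\in X_a\qquad\text{and}\qquad g:=\sqrt2\,w\in X_b .
\]
So $u\mapsto(f,g)$ identifies $V(\Omega_1)$ with the whole of $X_a\times X_b$. Since $v=f+g/\sqrt2$ and $w=g/\sqrt2$, we have $v^2+w^2=f^2+\sqrt2\,fg+g^2$, and likewise for the gradients. Hence
\begin{equation}\label{eq:sym}
\begin{aligned}
\int_{\Omega_1}u^2&=\int_K\bigl(f^2+\sqrt2\,fg+g^2\bigr),\\
\int_{\Omega_1}|\nabla u|^2&=\int_K\bigl(|\nabla f|^2+\sqrt2\,\nabla f\cdot\nabla g+|\nabla g|^2\bigr).
\end{aligned}
\end{equation}
Interchanging $a$ and $b$ only interchanges the factors of $X_a\times X_b$, and the right-hand sides are symmetric in $f$ and $g$. The theorem follows by (A).
\end{proof}

Nothing here has to be guessed. The functions $v-w$ and $w$ are dictated by \eqref{eq:adm}, and the factor $\sqrt2$ makes the coefficient of $g^2$ equal to one. If one unwinds the identifications for both domains, the resulting map is $(v,w)\mapsto(v-w,v+w)/\sqrt2$, which is the transplantation of \cite{JLNP,LPP}. Thus the correspondence is the known one, but it is now a by-product of the proof.

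\medskip
\noindent\textbf{Rough blocks.} The same proof covers an arbitrary bounded open block $K=\Inter\overline K$, with arbitrary parts $\partial_{0,D}K$, $\partial_{0,N}K$. Traces need not exist in this generality, so one defines $V(\Omega)$ as the closure in $H^1(\Omega)$ of
\[
V_c(\Omega)=\{u\in H^1(\Omega)\cap C(\overline\Omega):\ u=0\text{ on }\partial_D\Omega\}.
\]
Replace $H^1(K)$ by $H^1(K)\cap C(\overline K)$ throughout the proof. Then \eqref{eq:adm} characterises $V_c(\Omega_1)$, for two reasons. First, $\overline K$ and $T_a\overline K$ cover $\overline{\Omega}_1$ and meet exactly in $\partial_aK$, so continuous functions $v$, $w$ join continuously if and only if they agree there. Second, $\Omega_1\setminus a=K\cup T_aK$, and every point of $\Omega_1\cap a$ is the centre of a disk with one half in $K$ and the other in $T_aK$, so (B) applies. The proof now identifies $V_c(\Omega_1)$ with $V_c(\Omega_2)$, preserving both forms. The identification extends to the closures, and (A) applies as before.

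\section{Isospectrality and chains of copies of $K$}\label{sec:chains}

The argument extends to longer chains. Take $2n$ copies $K_1,\dots,K_{2n}$ of a piecewise smooth block. Glue $K_j$ to $K_{j+1}$ along $\partial_aK$ for odd $j$, and along $\partial_bK$ for even $j$. The gluing is abstract, so overlaps in the plane do not matter. Impose the Neumann condition on the side $\partial_bK$ of $K_1$, the Dirichlet condition on the side $\partial_bK$ of $K_{2n}$, and the given conditions on all copies of $\partial_{0,D}K$ and $\partial_{0,N}K$. Call the result $\Omega_n(a,b)$.

\begin{thm}\label{thm:chains}
For every $n\ge1$, $\sigma_{DN}(\Omega_n(a,b))=\sigma_{DN}(\Omega_n(b,a))$.
\end{thm}

When $n$ is a power of two this is \cite[Theorem 4.2]{LPP}. Extensions of that theorem are given in \cite{BPB,Her}, and we claim only the following proof.

\begin{proof}
A function on the chain is a map $U=(u_1,\dots,u_{2n}):K\to\R^{2n}$. Put $u_{2n+1}=0$ and $d_j=u_j-u_{j+1}$. By (B), $U$ is admissible if and only if $d_j\in X_a$ for odd $j$ and $d_j\in X_b$ for even $j$. Moreover $U=\sum_jd_je_j$, where $e_j=(1,\dots,1,0,\dots,0)$ has $j$ ones.

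The $e_j$ with odd and with even $j$ span two complementary $n$-dimensional subspaces $A$ and $B$. Apply the singular value decomposition to the scalar product restricted to $A\times B$. It gives orthonormal bases $(\alpha_i)$ of $A$ and $(\beta_i)$ of $B$ with $\alpha_i\cdot\beta_k=c_i\delta_{ik}$. The numbers $c_i$, the cosines of Jordan's principal angles \cite{Jor}, depend only on $n$. Each admissible map is therefore uniquely of the form $U=\sum_i(f_i\alpha_i+g_i\beta_i)$, with arbitrary $f_i\in X_a$ and $g_i\in X_b$. We have
\[
|U|^2=\sum_{i=1}^n\bigl(f_i^2+2c_if_ig_i+g_i^2\bigr),
\]
and likewise for the gradients. This description is symmetric in $a$ and $b$, so (A) completes the proof.
\end{proof}

For $n=1$, the subspaces $A$ and $B$ are two lines at an angle of $\pi/4$, and we recover \eqref{eq:sym}. This picture is close to that of \cite{BPB}, where the two problems come from one two-dimensional representation of the symmetry group of a square.

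\section{More examples}\label{sec:more}

The identities behind \eqref{eq:sym} hold pointwise, so the proof applies to other forms as well.

\medskip
\noindent\textbf{Example 1. Potentials and Robin conditions.} Let $K$ be Lipschitz. Add $\int qu^2$ to the energy, where $q$ is a bounded function on $K$ extended by reflection and the integral is over $\Omega_j$. Or do the same with a bounded function on $\partial_{0,N}K$, integrating over the two copies of that set. The new term is the integral of $q\,(f^2+\sqrt2\,fg+g^2)$, so the two problems remain isospectral. Compare \cite{GHW}, where Robin conditions are treated by transplantation.

\medskip
\noindent\textbf{Example 2. Membranes made of two materials.} Give the half $T_aK$ of $\Omega_1$ and the half $K$ of $\Omega_2$ a constant weight $\rho>0$ in both forms. With $f=v-w$ and $g=\sqrt{1+\rho}\,w$, we get
\[
v^2+\rho w^2=f^2+\frac{2}{\sqrt{1+\rho}}\,fg+g^2,
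\]
and likewise for the gradients. The two composite membranes are therefore isospectral for every $\rho$.

\end{document}
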